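\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\def\1{{\bf 1}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\sU{{\mathcal U}}
\def\sF{{\mathcal F}}
\def\eps{\varepsilon}
\def\ov{\overline v}
\def\uv{\underline v}
\allowdisplaybreaks

\begin{document}
\title[Exact laws of the iterated logarithm for occupation times]{Exact laws of the iterated logarithm for occupation times of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the constants in the laws of the iterated logarithm for occupation times of balls, near zero and near infinity, for Markov processes on metric measure spaces. Under doubling conditions and a near diagonal lower heat kernel bound, we construct from the spectral radius of the resolvent on the ball a rate function for which the limit superior equals one. We also compute the limit function $f(\kappa)$ of Cho, Kim and Lee, for every $\kappa>0$, by an integral test. We do not assume symmetry, self-similarity, upper heat kernel bounds or bounds on the jumps. Under exit time estimates alone, we prove that $f$ decays polynomially. This is the best possible form of decay, and a symmetric L\'evy process shows that the integral test can fail in that generality.
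\end{abstract}
\maketitle

\section{Introduction}

A law of the iterated logarithm (LIL) consists of a rate and a constant. For occupation times of balls, the rate is known for very general Markov processes. As far as we know, the constant has been found only in the presence of scale invariance or of a scaling limit. In this paper we find it without either.

Write $\sU(r,t)$ for the time that a process spends in the ball of radius $r$ about a fixed point up to time $t$. For Brownian motion in $\R^d$, $d\ge3$, Ciesielski and Taylor \cite{CT} obtained
\begin{equation}\label{e:CT}
\limsup_{r\to0}\frac{\sU(r,\infty)}{r^2\log|\log r|}=\frac{2}{p_d^2}\quad\text{a.s.},
\end{equation}
with $p_d$ the smallest positive zero of $J_{d/2-2}$. The law for $r\to\infty$ is due to Donsker and Varadhan \cite{DV2}. In \cite{DV1} they described all limit points of the rescaled occupation measure of a symmetric stable process on the line. Their method was carried over to random walks attracted to stable laws by Jain \cite{Ja}, to nested fractals by Fukushima, Shima and Takeda \cite{FST}, and to truncated occupation times of strictly stable processes by Shieh (see \cite[(1.3)]{CKL}).

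The work closest to ours is that of Cho, Kim and Lee \cite{CKL}. Let $\phi(r)$ be comparable to the mean exit time from the ball, and put $L(r)=\log|\log\phi(r)|$. Their main results, \cite[Theorems 2.4 and 2.6]{CKL}, concern the deterministic function
\begin{equation}\label{e:f}
f(\kappa)=\limsup\frac{\sU(r,\kappa\phi(r)L(r))}{\kappa\phi(r)L(r)},\qquad r\to0\ \text{ or }\ r\to\infty .
\end{equation}
They show that $f$ is positive and non-increasing, equals $1$ for small $\kappa$, and tends to $0$ as $\kappa\to\infty$. The values of $f$ and its rate of decay are left undetermined.

Let $\rho_r(\lambda)$ be the spectral radius of the $\lambda$-resolvent restricted to the ball. Our main result, Theorem \ref{t:exact}, states that
\[
\limsup\frac{\sU(r,t(r))}{\inf_{\lambda>0}\,(L(r)+\lambda t(r))\,\rho_r(\lambda)}=1\quad\text{a.s.}
\]
for a wide class of horizons $t(r)$, and it expresses $f(\kappa)$ through $\rho_r$. Its hypotheses are weaker than those of \cite[Corollary 2.5 and Theorem 2.6]{CKL}. Theorem \ref{t:total} gives the corresponding extension of \eqref{e:CT}. Under hypotheses weaker than those of \cite[Theorem 2.4]{CKL}, Theorem \ref{t:general} gives $f(\kappa)\le 90\kappa^{-\gamma}$ for some $\gamma>0$. Section \ref{s:ex} shows that every exponent $\gamma\in(0,1)$ occurs, and that our formula for $f$ does not extend to the full setting of \cite[Theorem 2.4]{CKL}.

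We treat the inverse of $t\mapsto\sU(r,t)$ as if it were a subordinator with Laplace exponent $1/\rho_r(\lambda)$. For true subordinators, the passage from the Laplace exponent to lower tails and to the LIL goes back to \cite{FP,JP}. The norm of the Green operator of a ball governs occupation times in \cite{CT,DPRZ}, and minorization is a standard tool for large deviations of Markov additive processes \cite{NN}. The main new ingredient is Proposition \ref{p:laplace}. It shows that the subordinator picture is correct up to a constant factor, uniformly in the radius.

\medskip
\noindent{\bf Notations}: The constants $C_0,C_1,c_0,\eta$ are fixed by the assumptions. Other constants $c,C,c_1,\dots$ may change from one proof to the next, and never depend on $r$. We write $f\simeq g$ if $f/g$ is bounded above and below by positive constants, and $\nu(g)=\int g\,d\nu$. Functions vanish at the cemetery point.

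\section{Settings and Main results}

\subsection{Settings}
Let $(M,d)$ be a locally compact separable metric space with a Radon measure $\mu$ of full support. Let $X$ be a Borel standard Markov process on $M$, with lifetime $\zeta$, filtration $(\sF_t)$ and shifts $(\theta_t)$. For open $A$, put $\tau_A=\inf\{t\ge0:X_t\notin A\}$. We write $V(y,R)=\mu(B(y,R))$, and $\nu_{y,R}$ for the normalized restriction of $\mu$ to the open ball $B(y,R)$. A center $x\in M$ is fixed, and
\[
|y|=d(x,y),\qquad B_r=B(x,r),\qquad \nu_r=\nu_{x,r}.
\]
We also fix a continuous non-decreasing function $\phi$ on $[0,\infty)$, positive on $(0,\infty)$, with $\phi(0)=0$ and $\phi(\infty)=\infty$. Set
\[
L(r)=\log|\log\phi(r)|,\qquad t_\kappa(r)=\kappa\phi(r)L(r).
\]

We treat the two limits $r\to\star$, $\star\in\{0,\infty\}$, together. If $\star=0$, ``a.s.'' means $\P^x$-a.s. If $\star=\infty$, it means $\P^z$-a.s.\ on $\{\zeta=\infty\}$, for every $z\in M$.

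\medskip
\noindent{\bf Assumption E.} There are $R_*>0$ and $C_0\ge1$ such that, for all $r\le R_*$ if $\star=0$ and all $r\ge R_*$ if $\star=\infty$,
\begin{gather}
\phi(2r)\le C_0\phi(r),\tag{E1}\label{E1}\\
\E^y[\tau_{B_r}]\le C_0\phi(r)\quad\text{for }y\in B_r,\tag{E2}\label{E2}\\
\P^y\big(\tau_{B(y,r/2)}>n\phi(r)\big)\ge e^{-C_0n}\quad\text{for }|y|\le r,\ n=1,2,\dots\tag{E3}\label{E3}
\end{gather}

The second assumption concerns \emph{admissible} pairs $(y,R)$. If $\star=0$, these are the pairs with $|y|\vee R<R_0$, for some $R_0>0$. If $\star=\infty$, they are the pairs with $R>\mathsf r(y)$, for some positive function $\mathsf r$ satisfying $\sup_{|y|\le r}\mathsf r(y)=o(r)$ as $r\to\infty$.

\medskip
\noindent{\bf Assumption H.} There are $C_1\ge2$, $c_0,\eta\in(0,1)$ and a positive function $h(y,R)$, non-decreasing in $R$, such that for every admissible $(y,R)$,
\begin{gather}
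V(y,2R)\le C_1V(y,R),\qquad 2V(y,R)\le V(y,C_1R)<\infty,\tag{H1}\label{H1}\\
h(y,2R)\le C_1h(y,R),\qquad C_1^{-1}\phi(R)\le h(y,R)\le C_1\phi(R)\ \text{ if }|y|<R,\tag{H2}\label{H2}\\
\P^z\big(X_{h(y,R)}\in\cdot\,,\ h(y,R)<\tau_{B(y,R)}\big)\ge c_0\,\nu_{y,\eta R}\quad\text{for }z\in B(y,\eta R).\tag{H3}\label{H3}
\end{gather}

Assumption H implies Assumption E (Lemma \ref{l:H}). When $\star=0$ we then take $R_*$ to be a sufficiently small multiple of $R_0$.

\begin{remark}\label{r:compare}
(i) Conditions CE, US and SP of \cite{CKL} on an open set $U$ imply Assumption E at zero at each $x\in U$, with $\phi=\phi(x,\cdot)$ and $C_0$ independent of $x$. Indeed, CE and US make $\phi(y,r/2)$ and $\phi(y,2r)$ comparable to $\phi(x,r)$ for $|y|\le r$. Then \eqref{E2} and \eqref{E3} follow from the exponential upper and lower bounds on exit times in SP.

(ii) The hypotheses of \cite[Corollary 2.5]{CKL} imply Assumption H at zero. Those of \cite[Theorem 2.6]{CKL} imply it at infinity, with $\phi$ the function denoted there by $\varphi$ and $\mathsf r(y)=C(1+|y|)^\upsilon$. In both cases \eqref{H3} is their near diagonal lower bound NDL. In the second case $\zeta=\infty$ almost surely, by \cite[Proposition 3.4(ii)]{CKL}.

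(iii) The L\'evy system and the condition Tail of \cite{CKL} are not used anywhere below.
\end{remark}

\subsection{Main results}
Let $D=B_{R_*}$ if $\star=0$, and $D=M$ if $\star=\infty$. Define
\[
\sU(r,t)=\int_0^{t\wedge\tau_D}\1_{B_r}(X_s)\,ds .
\]
Since $\P^x(\tau_D>0)=1$, stopping at $\tau_D$ does not affect \eqref{e:f}. For $\lambda\ge0$, let $\rho_r(\lambda)=\lim_n\|Q_{r,\lambda}^n\|^{1/n}$ be the spectral radius of the operator
\[
Q_{r,\lambda}g(y)=\E^y\int_0^{\tau_D}e^{-\lambda s}(\1_{B_r}g)(X_s)\,ds
\]
on the bounded Borel functions on $B_r$, with the supremum norm. For $t,\ell,u>0$, set
\begin{equation}\label{e:NI}
N(r,t,\ell)=\inf_{\lambda>0}\,(\ell+\lambda t)\rho_r(\lambda),\qquad
I_r(u)=\phi(r)\sup_{\lambda>0}\Big(\frac{u}{\rho_r(\lambda)}-\lambda\Big).
\end{equation}

\begin{thm}\label{t:exact}
Suppose that Assumption H holds.

\noindent{\rm(i)} Let $t(r)$ be any function such that $\phi(r)\le t(r)\le\phi(r)\exp\big(|\log\phi(r)|^{o(1)}\big)$ as $r\to\star$. Then
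\begin{equation}\label{e:exact}
\limsup_{r\to\star}\frac{\sU(r,t(r))}{N(r,t(r),L(r))}=1\quad\text{a.s.}
\end{equation}

\noindent{\rm(ii)} For every $\kappa>0$, we have $\limsup_{r\to\star}\sU(r,t_\kappa(r))/t_\kappa(r)=f(\kappa)$ a.s., where
\begin{equation}\label{e:test}
f(\kappa)=\inf\bigg\{u>0:\ \int|\log\phi(r)|^{-\kappa I_r(u)}\,\frac{d\phi(r)}{\phi(r)}\ \text{ converges at }\star\bigg\}.
\end{equation}
\end{thm}

The order of $f$ can be read off from the following probability, in which $\xi$ is an independent exponential variable of mean one:
\[
\pi_r(\kappa)=\P^x\big(X_{\kappa\phi(r)\xi}\in B_r,\ \kappa\phi(r)\xi<\tau_D\big).
\]

\begin{cor}\label{c:order}
Suppose that Assumption H holds.

\noindent{\rm(i)} There is $C\ge1$ such that $C^{-1}\liminf_{r\to\star}\pi_r(\kappa)\le f(\kappa)\le C\limsup_{r\to\star}\pi_r(\kappa)$ for all $\kappa\ge1$.

\noindent{\rm(ii)} Suppose also that, for $r$ near $\star$, we have $V(x,r)\simeq r^d$, $\phi(r)\simeq r^\beta$ and $\P^x(X_s\in B_r)\le Cr^ds^{-d/\beta}$ for all $s\ge\phi(r)$ (with $s\le1$ if $\star=0$). Then, for $\kappa\ge2$,
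\[
f(\kappa)\simeq\kappa^{-d/\beta}\ \text{ if }d<\beta,\qquad f(\kappa)\simeq\kappa^{-1}\log\kappa\ \text{ if }d=\beta,\qquad f(\kappa)\simeq\kappa^{-1}\ \text{ if }d>\beta .
\]
\end{cor}

For total occupation times we use the transience condition
\begin{equation}\tag{T}\label{T}
\lim_{K\to\infty}\limsup_{r\to\star}\frac1{\phi(r)}\sup_{y\in B_r}\E^y\big[\sU(r,\infty)-\sU(r,K\phi(r))\big]=0 .
\end{equation}
It holds in the setting of \cite[Theorem 2.9]{CKL}. There the upper heat kernel bound gives $\P^y(X_s\in B_r)\le C(\phi(r)/s)^{d_1/\beta_2}$ for $y\in B_r$ and $s\ge\phi(r)$, with $d_1/\beta_2>1$.

\begin{thm}\label{t:total}
Suppose that Assumption H and \eqref{T} hold. Then $\rho_r(0)\simeq\phi(r)$ for $r$ near $\star$, and
\[
\limsup_{r\to\star}\frac{\sU(r,\infty)}{\rho_r(0)L(r)}=1\quad\text{a.s.}
\]
\end{thm}

The last result needs exit time estimates only.

\begin{thm}\label{t:general}
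Suppose that Assumption E holds, and let $\gamma=(1+2C_0^3e^{C_0})^{-1}$. For every $\kappa>0$,
\[
1\wedge\frac1{C_0\kappa}\ \le\ \limsup_{r\to\star}\frac{\sU(r,t_\kappa(r))}{t_\kappa(r)}\ \le\ 90\,\kappa^{-\gamma}\quad\text{a.s.}
\]
\end{thm}

By Remark \ref{r:compare}(i), this bound is uniform over $U$ in the setting of \cite[Theorem 2.4]{CKL}. The iteration in \cite[Lemma 4.5]{CKL} reaches the level $C\delta$ after about $1/\delta$ steps, each of which multiplies $\kappa$ by at least $1/\delta$. It therefore gives no power of $\kappa$.

\begin{remark}
(i) In Theorem \ref{t:exact}(ii), Assumption H cannot be replaced by the hypotheses of \cite[Theorem 2.4]{CKL}; see Example \ref{x:levy}. Under those hypotheses alone we obtain only the bounds of Theorem \ref{t:general}.

(ii) Some upper restriction on $t(r)$ is necessary in \eqref{e:exact}. For planar Brownian motion at zero and $t(r)=1$, \eqref{e:Nbounds} below gives $N(r,1,L(r))\ge cr^2|\log r|L(r)$. By Ray's theorem \cite{Ra}, however, $\sU(r,1)=O(r^2|\log r|\log\log|\log r|)$ a.s.
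\end{remark}

\section{Preliminary}

If $\star=\infty$, $K$ is fixed and $r$ is large, then all pairs $(y,R)$ with $R\ge(r\vee|y|)/K$ are admissible. If $\star=0$, all pairs with $|y|\vee R$ at most a fixed multiple of $R_*$ are admissible, by the choice of $R_*$. Only such pairs occur below, and we do not mention admissibility again.

Under Assumption H, \eqref{H2} with $y=x$ gives \eqref{E1}. Doubling $R$ until it exceeds $|y|$ then gives, for each fixed $K$,
\begin{equation}\label{e:hphi}
h(y,R)\simeq\phi(R)\quad\text{if }|y|\le KR .
\end{equation}

\begin{lem}\label{l:H}
Suppose that Assumption H holds.

\noindent{\rm(i)} For each $K\ge1$ there is $c_K>0$ such that, whenever $h(y,R)\le s\le Kh(y,R)$,
\[
\P^y(X_s\in\cdot\,,\ s<\tau_{B(y,R)})\ge c_K\,\nu_{y,\eta R}.
\]

\noindent{\rm(ii)} Assumption E holds.

\noindent{\rm(iii)} For each $\delta>0$ there is $\eps\in(0,1)$ such that $h(y,\eps r)\le\delta\phi(r)$ for all $r$ near $\star$ and all $y\in B_{2r}$.
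\end{lem}

\begin{proof}
Write $h=h(y,R)$. Iterating \eqref{H3} gives
\begin{equation}\label{e:iter}
\P^z(X_{nh}\in\cdot\,,\ nh<\tau_{B(y,R)})\ge c_0^n\,\nu_{y,\eta R},\qquad z\in B(y,\eta R),\ n\ge1 .
\end{equation}

(i) By \eqref{H2} and \eqref{e:iter} with $\eta R$ in place of $R$, we have $\P^y(\tau_{B(y,\eta R)}>h)\ge c$. Write $s=s'+nh$ with $0\le s'<h$ and $1\le n\le K$. Now use the Markov property at time $s'$ and \eqref{e:iter}.

(ii) Condition \eqref{E3} follows from \eqref{e:iter} with $R=r/2$ and \eqref{e:hphi}. Let $s=h(x,C_1r/\eta)\le C\phi(r)$. By \eqref{H3} and \eqref{H1}, $\P^z(X_s\notin B_r)\ge c_0/2$ for all $z\in B_r$. Hence $\E^z[\tau_{B_r}]\le2s/c_0$, which is \eqref{E2}.

(iii) Let $R_j=C_1^{-j}r$ and $s=h(y,r)\le C\phi(r)$. Suppose that $h(y,R_m)>\delta\phi(r)$. Then (i) applies at time $s$, with $K=1\vee(C/\delta)$, to each of $R_0,\dots,R_m$. By \eqref{H1}, each of the $m$ disjoint sets $B(y,\eta R_j)\setminus B(y,\eta R_{j+1})$, $0\le j<m$, contains $X_s$ with $\P^y$-probability at least $c_K/2$. Thus $m\le2/c_K$, and $\eps=C_1^{-\lfloor 2/c_K\rfloor-1}$ has the required property.
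\end{proof}

In the rest of this section we suppose only Assumption E, and $r$ is near $\star$. By \eqref{E3},
\begin{equation}\label{e:survive}
\P^y(\tau_{B_r}>t)\ge e^{-C_0(1+t/\phi(r))},\qquad y\in B_{r/2},\ t>0 .
\end{equation}
For $a\ge0$ and $\lambda>0$, define
\[
T_a=\inf\{t:\sU(r,t)>a\},\qquad v_a(y)=\E^y[e^{-\lambda T_a}],\qquad \ov(a)=\sup_{M}v_a,\qquad\uv(a)=\inf_{B_{2r}}v_a .
\]
On $\{T_a<\infty\}$ we have $T_a<\tau_D$, $|X_{T_a}|\le r$ and $T_{a+b}=T_a+T_b\circ\theta_{T_a}$. So the strong Markov property yields
\begin{equation}\label{e:mult}
\ov(a+b)\le\ov(a)\ov(b),\qquad\uv(a+b)\ge\uv(a)\uv(b).
\end{equation}
Let $A=\sU(r,\xi/\lambda)$. Then $\P^y(A>a)=v_a(y)$, and Kac's moment formula reads
\begin{equation}\label{e:Kac}
Q_{r,\lambda}^n\1(y)=\frac{\E^y[A^n]}{n!}=\int_0^\infty\frac{a^{n-1}}{(n-1)!}\,v_a(y)\,da,\qquad y\in M,\ n\ge1 .
\end{equation}

\begin{lem}\label{l:Psi}
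Let $\Psi_r(\lambda)=1/\rho_r(\lambda)$. Then $\Psi_r(\lambda)=-\lim_{a\to\infty}a^{-1}\log\ov(a)$, and
\begin{equation}\label{e:Psi}
\ov(a)\ge e^{-a\Psi_r(\lambda)}\ \text{ for }a>0,\qquad \lambda\le\Psi_r(\lambda)\le\lambda+C_0/\phi(r).
\end{equation}
Moreover, $\rho_r(\lambda)$ is non-decreasing in $r$ and non-increasing in $\lambda$, and $\lambda\rho_r(\lambda)$ is non-decreasing in $\lambda$.
\end{lem}

\begin{proof}
By \eqref{e:mult} the limit exists. Call it $\Psi$; subadditivity also gives $\ov(a)\ge e^{-a\Psi}$. Since $T_a\ge a$, with equality on $\{\tau_{B_r}>a\}$, \eqref{e:survive} shows that $\lambda\le\Psi\le\lambda+C_0/\phi(r)$.

If $0<\theta<\Psi$, then \eqref{e:Kac} gives $\|Q_{r,\lambda}^n\|\le C\theta^{-n}$. Hence $\rho_r(\lambda)\le1/\Psi$. Conversely, $\sup_MQ_{r,\lambda}^{n+1}\1\le\lambda^{-1}\|Q_{r,\lambda}^n\|$. So $\sup_y\E^y[e^{\theta A}]<\infty$ whenever $\theta<1/\rho_r(\lambda)$, and hence $\Psi\ge1/\rho_r(\lambda)$.

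The first two monotonicity statements are clear. The third follows from Jensen's inequality $\E^y[e^{-\lambda T_a}]\le(\E^y[e^{-\lambda'T_a}])^{\lambda/\lambda'}$ for $\lambda<\lambda'$.
\end{proof}

The function $N(r,t,\ell)$ is non-decreasing in each variable and homogeneous of degree one in $(t,\ell)$. Lemma \ref{l:Psi} gives
\begin{equation}\label{e:Nbounds}
t\wedge\frac{\ell\phi(r)}{C_0}\le N(r,t,\ell)\le t,\qquad \ell\rho_r(\ell/t)\le N(r,t,\ell)\le2\ell\rho_r(\ell/t).
\end{equation}
We will also use the dual quantity $J_r(t,a)=\sup_{\lambda>0}(a\Psi_r(\lambda)-\lambda t)$. By definition,
\begin{equation}\label{e:dual}
J_r(t,a)\le\ell\iff a\le N(r,t,\ell).
\end{equation}

Put $\lambda_0=0$ if $\star=\infty$. If $\star=0$, let $\lambda_0\ge1/\phi(R_*/2)$ be a constant; we enlarge it once, in the proof of Proposition \ref{p:laplace}. The proof of the next lemma uses the excursions between $B_r$ and $B_{2r}^c$, as \cite[Section 4]{CKL} does, but derives a differential inequality from them.

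\begin{lem}\label{l:decay}
For $r$ near $\star$ and $\lambda>\lambda_0$, we have $\sup_{y\in M}Q_{r,\lambda}\1(y)\le4\lambda^{-1}(\lambda\phi(r))^\gamma$, where $\gamma$ is as in Theorem \ref{t:general}.
\end{lem}

\begin{proof}
We may assume that $2\lambda\phi(r)\le1$. Fix $y$, and put
\[
e_t=e^{-\lambda t}\1_{\{t<\tau_D\}},\qquad G(\cdot)=\E^y\int_0^\infty e_t\1_{\{X_t\in\cdot\}}\,dt,\qquad F(s)=G\big(\{z:\phi(|z|)<s\}\big).
\]
Let $2\phi(r)\le s\le1/\lambda$, and let $R$ be the smallest number with $\phi(R)=s$. Then $F(s)=G(B_R)$, and Assumption E applies at the radii $R$ and $2R$. Let $w(z)=\1_{\{|z|\ge R\}}/\phi(|z|)$, and let $\sigma$ be the entrance time of $B_R$. We claim that
\begin{equation}\label{e:excursion}
\E^z\Big[\int_0^\sigma e_tw(X_t)\,dt+1-e_\sigma\Big]\ge c_1:=\frac{e^{-C_0}}{2C_0},\qquad z\in D\setminus B_{2R}.
\end{equation}
By \eqref{E3}, with probability at least $e^{-C_0}$ the process stays in $B(z,|z|/2)$ up to time $\phi(|z|)$. On this event $\sigma\ge\phi(|z|)$, and $w(X_t)\ge1/(C_0\phi(|z|))$ for $t\le\phi(|z|)$. If $e_{\phi(|z|)}\ge1/2$, the integral is at least $1/(2C_0)$. Otherwise $1-e_\sigma\ge1/2$. This proves \eqref{e:excursion}.

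Let $\sigma_1=\sigma$, let $\tau_j$ be the first exit from $B_{2R}$ after $\sigma_j$, and let $\sigma_{j+1}$ be the first entrance to $B_R$ after $\tau_j$. These times do not accumulate before $\zeta$, because the paths have left limits. Put $p_j=\E^y[e_{\sigma_j}]$ and $q_j=\E^y[e_{\tau_j}]\le p_j$. By \eqref{e:excursion} at time $\tau_j$,
\[
c_1q_j\le\E^y\int_{\tau_j}^{\sigma_{j+1}}e_tw(X_t)\,dt+q_j-p_{j+1}.
\]
Add $c_1(p_j-q_j)\le p_j-q_j$ and sum over $j$. This gives $c_1\sum_jp_j\le G(w)+1$. By \eqref{E1} and \eqref{E2}, $F(s)\le C_0^2s\sum_jp_j$. Therefore
\[
F(s)/s\le2C_0^3e^{C_0}\,(1+G(w)).
\]

Now let $W(s)=1+\int_s^\infty F(u)u^{-2}du$. By Fubini's theorem, $W(s)=1+F(s)/s+G(w)$. So the last display says that $F(s)/s\le(1-\gamma)W(s)$. Since $-sW'(s)=F(s)/s$ a.e., the function $s^{1-\gamma}W(s)$ is non-decreasing on $[2\phi(r),1/\lambda]$. Also $W(1/\lambda)\le2$, because $F\le1/\lambda$. Hence $F(s)\le sW(s)\le2\lambda^{-1}(\lambda s)^\gamma$ on this interval. Finally, $Q_{r,\lambda}\1(y)\le F(2\phi(r))$.
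\end{proof}

\section{Proofs of Theorems \ref{t:exact}, \ref{t:total} and \ref{t:general}}

All lower bounds in this section rest on a conditional Borel--Cantelli lemma, Lemma \ref{l:BC} in the Appendix. We start with the theorem that does not need Assumption H.

\begin{proof}[Proof of Theorem \ref{t:general}]
Choose $r_n\to\star$ with $|\log\phi(r_n)|=n$. If $\kappa<1/C_0$, then by \eqref{e:survive}, Lemma \ref{l:BC} applies with $a_n=t_n=t_\kappa(r_n)$ and $p_n\ge e^{-C_0}n^{-C_0\kappa}$. So the limit superior equals one. The lower bound for the other values of $\kappa$ follows because $\sU(r,t)$ is monotone in $t$.

For the upper bound, take $\lambda=1/(\kappa\phi(r))$ and $m=4\kappa^{1-\gamma}\phi(r)$. By \eqref{e:Kac} and Lemma \ref{l:decay}, $a\ov(a)\le m$ for all $a$. Thus $\ov(em)\le e^{-1}$, and \eqref{e:mult} gives $\ov(a)\le e^{1-a/(em)}$. With $a=3emL(r)=12e\kappa^{-\gamma}t_\kappa(r)$, we get for every $y$
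\[
\P^y\big(\sU(r,t_\kappa(r))>a\big)\le e^{\lambda t_\kappa(r)}\ov(a)\le e^{1-2L(r)}.
\]
This is summable along $(r_n)$. The ratio of the larger to the smaller of two consecutive values $t_\kappa(r_n)$ tends to $e$. So the Borel--Cantelli lemma and monotonicity give the bound $12e^2\kappa^{-\gamma}\le90\kappa^{-\gamma}$.
\end{proof}

From now on Assumption H is in force. The next proposition is the key estimate.

\begin{prop}\label{p:laplace}
For every $\Lambda\ge1$ there is $C\ge1$ such that, for $r$ near $\star$, $\lambda_0<\lambda\le\Lambda/\phi(r)$ and $a>0$,
\[
C^{-1}e^{-a\Psi_r(\lambda)}\le\uv(a)\le\ov(a)\le Ce^{-a\Psi_r(\lambda)}.
\]
\end{prop}

\begin{proof}
Constants in this proof may depend on $\Lambda$. Write $\Psi=\Psi_r(\lambda)$ and $q=1-c_0/2$. Choose $\delta>0$ with $qe^{\delta(\Lambda+C_0)}\le q':=1-c_0/4$, and put $b=\delta\phi(r)$.

\emph{Step 1: restarting.} Let $R\ge2r$, with $R/\eta\le R_*$ if $\star=0$. Let $s=h(x,R/\eta)\le C\phi(R)$. On $\{s<\tau_D\}$ we have $T_a\le s+T_a\circ\theta_s$. So \eqref{H3} gives
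\begin{equation}\label{e:restart}
\uv(a)\ge c_0e^{-C\lambda\phi(R)}\,\nu_R(v_a).
\end{equation}

\emph{Step 2: a Harnack type inequality.} We claim that
\begin{equation}\label{e:harnack}
\ov(a+b)\le C\uv(a)+q\,\ov(a),\qquad a\ge0 .
\end{equation}
Since $v_{a+b}=0$ outside $D$, it suffices to bound $v_{a+b}(y)$ for $y\in D$.

Suppose that $|y|<2r$. By Lemma \ref{l:H}(iii), $s:=h(y,\eps r)\le b$ for some $\eps=\eps(\delta)$. As $\sU(r,s)\le b$, we have $T_{a+b}\ge T_a\circ\theta_s$. By \eqref{H3},
\[
v_{a+b}(y)\le\E^y[v_a(X_s)]\le c_0\,\nu_{y,\eta\eps r}(v_a)+(1-c_0)\ov(a).
\]
By \eqref{H1}, $\nu_{y,\eta\eps r}\le C\nu_{3r}$. By \eqref{e:restart}, $\nu_{3r}(v_a)\le C\uv(a)$. This gives the required bound.

Suppose that $|y|\ge2r$. Let $s=h(y,|y|/2)\simeq\phi(|y|)$ and $S=s\wedge\tau_{B(y,|y|/2)}$. The process does not visit $B_r$ before time $S$. So by \eqref{H3},
\[
v_{a+b}(y)\le v_a(y)\le\E^y[e^{-\lambda S}v_a(X_S)]\le c_0e^{-\lambda s}\,\nu_{y,\eta|y|/2}(v_a)+(1-c_0)\ov(a).
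\]
If $\lambda s\ge1$, the right side is at most $q\,\ov(a)$. If $\lambda s<1$, then $\lambda\phi(|y|)\le c_1$, where $c_1$ does not depend on $\Lambda$. When $\star=0$, we fix $\lambda_0$ so large that this forces $2|y|/\eta\le R_*$. Then \eqref{H1} and \eqref{e:restart} give $\nu_{y,\eta|y|/2}(v_a)\le C\nu_{2|y|}(v_a)\le C\uv(a)$. The claim is proved.

\emph{Step 3: the upper bound.} Let $\theta=\inf_{a>0}(-a^{-1}\log\uv(a))$, so that $\uv(a)\le e^{-\theta a}$. By \eqref{e:mult}, $\ov(na)\ge\uv(a)^n$, and hence $\Psi\le\theta$. By \eqref{e:restart} with $R=2r$ and \eqref{e:survive}, $\uv(a)\ge ce^{-(\lambda+C_0/\phi(r))a}$. Hence $\theta\le(\Lambda+C_0)/\phi(r)$, and so $qe^{\theta b}\le q'$.

By \eqref{e:harnack}, the numbers $w_n=e^{\theta nb}\ov(nb)$ satisfy $w_0\le1$ and $w_{n+1}\le C+q'w_n$. They are therefore bounded by a constant. As $\ov$ is non-increasing, we obtain $\ov(a)\le c_2e^{-\theta a}\le c_2e^{-\Psi a}$ for all $a$.

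\emph{Step 4: the lower bound.} Iterate \eqref{e:harnack} $k$ times, using that $\uv$ is non-increasing. With \eqref{e:Psi} and Step 3, this gives
\[
e^{-\Psi(a+kb)}\le\ov(a+kb)\le Ck\,\uv(a)+c_2q^ke^{-\Psi a}.
\]
Multiply by $e^{\Psi kb}\le(q'/q)^k$, and choose $k$ with $c_2(q')^k\le1/2$. We get $\uv(a)\ge ce^{-\Psi a}$.
\end{proof}

We now turn this into tail estimates that are uniform in $r$ and $t$. In view of \eqref{e:dual}, they say that $N(r,t,\ell)$ is asymptotically the upper $e^{-\ell}$-quantile of $\sU(r,t)$.

\begin{prop}\label{p:tail}
For every $\eps\in(0,1)$ there are $C,\ell_0>0$ such that the following hold for $r$ near $\star$ and all $a,t>0$ (with $t\le1$ if $\star=0$).

\noindent{\rm(i)} For all $y\in M$, $\ \P^y\big(\sU(r,t)>(1+\eps)a\big)\le Ce^{-J_r(t,a)}$.

\noindent{\rm(ii)} If $\ell\ge\ell_0$ and $J_r(t,a)\le\ell$, then $\P^y\big(\sU(r,t)\ge(1-\eps)a\big)\ge e^{-(1-\eps/4)\ell}$ for all $y\in B_{r/2}$.
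\end{prop}

\begin{proof}
(i) We may assume that $t>(1+\eps)a$. It suffices to bound the probability by $Ce^{\lambda t-a\Psi_r(\lambda)}$ for each $\lambda>0$. Let $\Lambda=C_0/\eps$. If $\lambda>\Lambda/\phi(r)$, the exponent is non-negative by \eqref{e:Psi}. If $\lambda_0<\lambda\le\Lambda/\phi(r)$, use $\P^y(\sU(r,t)>a)\le e^{\lambda t}\ov(a)$ and Proposition \ref{p:laplace}. If $\lambda\le\lambda_0$, which occurs only when $\star=0$, use the bound at $2\lambda_0$, together with $t\le1$ and $\Psi_r(\lambda)\le\Psi_r(2\lambda_0)$.

(ii) By \eqref{e:dual} and \eqref{e:Nbounds}, $a\le t$. If $t\le\ell\phi(r)/(2C_0)$, the assertion follows from \eqref{e:survive}. So assume that $t>\ell\phi(r)/(2C_0)$. Let $K_0=K_0(\eps)$ be a constant chosen below, and put
\[
k=\lfloor\ell/K_0\rfloor,\qquad K=\ell/k\in[K_0,2K_0],\qquad b=(1-\eps)a/k,\qquad s=h(x,2r/\eta).
\]
Let $Z,Z_1,Z_2,\dots$ be i.i.d.\ with values in $(0,\infty]$ and
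\[
\P(Z\le u)=c_0\,\P^{\nu_{2r}}(s+T_b\le ut/k),\qquad 0<u<\infty .
\]
By \eqref{H3}, $\P^y(T_b\le ut/k)\ge\P(Z\le u)$ for all $y\in B_{2r}$ and all $u$. Induction with the strong Markov property at $T_b,T_{2b},\dots$ then yields
\begin{equation}\label{e:dom}
\P^y\big(\sU(r,t)\ge(1-\eps)a\big)\ge\P^y(T_{kb}\le t)\ge\P(S_k\le k),\qquad S_k:=Z_1+\dots+Z_k .
\end{equation}

We estimate the right side by Cram\'er's change of measure. Let $\theta\in[\eps/4,4/\eps]$ and $\lambda=\theta\ell/t$. Then $\lambda\le8C_0/(\eps\phi(r))$, and $\lambda>\lambda_0$ if $\ell_0$ is large. We have $a\Psi_r(\lambda)\le\ell+\lambda t=\ell(1+\theta)$. So Proposition \ref{p:laplace} gives
\[
g(\theta):=\E[e^{-K\theta Z}]=c_0e^{-\lambda s}\nu_{2r}(v_b)\ge c_1e^{-(1-\eps)K(1+\theta)},
\]
where $c_1$ depends on $\eps$ but not on $K_0$. Choose $K_0\ge1$ with $\log(1/c_1)\le\eps K_0/8$.

Let $\P_\theta$ be the law with density $e^{-K\theta Z}/g(\theta)$ with respect to the law of $Z$. Its mean $m_\theta$ is continuous in $\theta$. Its relative entropy $H_\theta=-K\theta m_\theta-\log g(\theta)$ satisfies
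\begin{equation}\label{e:entropy}
0\le H_\theta/K\le1-7\eps/8+\theta(1-\eps-m_\theta).
\end{equation}
In particular, $m_{4/\eps}\le1-3\eps/4$. Fix the smallest $\theta\in[\eps/4,4/\eps]$ with $m_\theta\le1-3\eps/4$. Then either $m_\theta=1-3\eps/4$ or $\theta=\eps/4$. In both cases \eqref{e:entropy} gives $H_\theta\le(1-5\eps/8)K$.

The second moment of $\P_\theta$ is at most $\sup_{u>0}u^2e^{-K\theta u}/g(\theta)$, which is bounded in terms of $\eps$ and the fixed constants. So if $\ell_0$ is large, Chebyshev's inequality shows that the event $\{|S_k-km_\theta|\le k\eps^2/32\}$ has $\P_\theta^{\otimes k}$-probability at least $1/2$. On this event $S_k\le k$ and
\[
g(\theta)^ke^{K\theta S_k}\ge\exp\big(-kH_\theta-\ell\theta\eps^2/32\big)\ge e^{-(1-\eps/2)\ell}.
\]
Thus $\P(S_k\le k)\ge\frac12e^{-(1-\eps/2)\ell}$. Together with \eqref{e:dom}, this proves (ii) for large $\ell_0$.
\end{proof}

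\begin{proof}[Proof of Theorem \ref{t:exact}]
Fix $\eps\in(0,1)$. Let $\mathcal R_n$ be the set of $r$ near $\star$ with $n\le|\log\phi(r)|<n+1$.

(i) For $r\in\mathcal R_n$, put $N(r)=N(r,t(r),\log n)$. By \eqref{e:Nbounds}, for large $n$ both $t(r)$ and $N(r)$ lie between $\phi(r)$ and $\phi(r)\exp(n^{o(1)})$. So $\mathcal R_n$ splits into $n^{o(1)}$ classes, on each of which $t(r)$ and $N(r)$ vary by a factor of at most $1+\eps$.

For such a class $\mathcal C$, let $\bar t=\sup_{\mathcal C}t(r)$ and $a=(1+\eps)^2\sup_{\mathcal C}N(r)$. For $r\in\mathcal C$, homogeneity gives $N(r,\bar t,(1+\eps)\log n)\le(1+\eps)N(r)<a$. By \eqref{e:dual} and Proposition \ref{p:tail}(i),
\[
\P^y\big(\sU(r,\bar t\,)>(1+\eps)a\big)\le Cn^{-1-\eps}.
\]
These events increase with $r$, so their union over $r\in\mathcal C$ obeys the same bound. We sum over all classes and all $n$, and apply the Borel--Cantelli lemma. Since $L(r)\ge\log n$ on $\mathcal R_n$, the limit superior in \eqref{e:exact} is at most $(1+\eps)^4$.

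For the lower bound, take $r_n$ with $|\log\phi(r_n)|=n$, and let $t_n=t(r_n)$ and $a_n=(1-\eps)N(r_n)$. By \eqref{e:dual} and Proposition \ref{p:tail}(ii), Lemma \ref{l:BC} applies with $p_n\ge n^{-1+\eps/4}$. So the limit superior is at least $1-\eps$.

(ii) Fix $u>0$, and put
\[
\ell(r)=J_r\big(t_\kappa(r),ut_\kappa(r)\big)=\kappa I_r(u)L(r).
\]
The integrand in \eqref{e:test} is $e^{-\ell(r)}$. It is Borel in $r$ by Lemma \ref{l:Psi}, non-increasing in $u$, and zero for $u>1$. It therefore suffices to show that the limit superior is at most $u$ if the integral converges, and at least $u$ if it diverges.

Suppose that it converges. For $k\in\Z$, the interval $\{r:\eps k\le\log\phi(r)<\eps(k+1)\}$ has $d\phi/\phi$-measure $\eps$. In each such interval near $\star$, choose a point $r_k$ at which the integrand is at most its mean. Then $\sum_ke^{-\ell(r_k)}<\infty$. By Proposition \ref{p:tail}(i), a.s.\ $\sU(r_k,t_\kappa(r_k))\le(1+\eps)ut_\kappa(r_k)$ for all but finitely many $k$. For $r$ in the interval with index $k-1$ and $|k|$ large, we have $r<r_k$ and $t_\kappa(r)\le t_\kappa(r_k)\le e^{3\eps}t_\kappa(r)$. So the limit superior is at most $(1+\eps)e^{3\eps}u$.

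Suppose that it diverges. Choose $r_n\in\mathcal R_n$ at which the integrand is at least its mean, so that $\sum_ne^{-\ell(r_n)}=\infty$. Lemma \ref{l:decay} with $\lambda=(u/8)^{1/\gamma}/\phi(r)$ gives $u\Psi_r(\lambda)\ge2\lambda$, and hence $I_r(u)\ge(u/8)^{1/\gamma}$. Thus $\ell(r_n)\ge c\log n$ for some $c>0$. Let $t_n=t_\kappa(r_n)$ and $a_n=(1-\eps)ut_n$. By Proposition \ref{p:tail}(ii), the numbers $p_n$ of Lemma \ref{l:BC} satisfy $p_n\ge n^{c\eps/4}e^{-\ell(r_n)}$; this is trivial if $\ell(r_n)=\infty$. So the limit superior is at least $(1-\eps)u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:order}]
(i) Let $\lambda=1/(\kappa\phi(r))$. By \eqref{e:Nbounds}, the ratio $N(r,t_\kappa(r),L(r))/t_\kappa(r)$ lies between $\lambda\rho_r(\lambda)$ and $2\lambda\rho_r(\lambda)$. By \eqref{e:Kac} and Proposition \ref{p:laplace} with $\Lambda=1$,
\[
\pi_r(\kappa)=\lambda\int_0^\infty v_a(x)\,da\simeq\lambda\rho_r(\lambda).
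\]
Now apply Theorem \ref{t:exact}(i).

(ii) We have $\P^x(X_s\in B_r,\,s<\tau_D)\simeq1\wedge(\phi(r)/s)^{d/\beta}$, for all $s$ if $\star=\infty$ and for $s\le s_0$ if $\star=0$, with some $s_0>0$. The upper bound is assumed. The lower bound comes from \eqref{e:survive} when $s\le C\phi(r)$, and otherwise from Lemma \ref{l:H}(i) with $y=x$ and $R=cs^{1/\beta}$. When $\star=0$, the times $s>s_0$ contribute at most $e^{-s_0/(\kappa\phi(r))}\to0$ to $\pi_r(\kappa)$. So by (i),
\[
f(\kappa)\simeq\kappa^{-1}\int_0^\infty e^{-w/\kappa}(1\wedge w^{-d/\beta})\,dw,
\]
which gives the three cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:total}]
Fix $\eps\in(0,1)$. Let $\lambda=\delta/\phi(r)$, with $\delta\in(0,1)$ to be chosen. By \eqref{e:Kac} and Proposition \ref{p:laplace} with $\Lambda=1$, we have $\|Q_{r,\lambda}^n\|\le c_1\rho_r(\lambda)^n$ for $n\ge0$, where $c_1\ge1$ does not depend on $\delta$. Also $\rho_r(\lambda)\ge\phi(r)/(1+C_0)$ by \eqref{e:Psi}. The operator $\Delta=Q_{r,0}-Q_{r,\lambda}$ satisfies
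\[
\|\Delta\|\le\delta K^2\phi(r)+\sup_{y\in B_r}\E^y\big[\sU(r,\infty)-\sU(r,K\phi(r))\big].
\]
By \eqref{T}, we can choose $K$ and then $\delta$ so that $c_1\|\Delta\|\le\eps\rho_r(\lambda)$ for $r$ near $\star$. Expanding $(Q_{r,\lambda}+\Delta)^n$, we get
\[
\|Q_{r,0}^n\|\le c_1\big(\rho_r(\lambda)+c_1\|\Delta\|\big)^n\le c_1(1+\eps)^n\rho_r(\lambda)^n .
\]
Hence $\rho_r(\lambda)\le\rho_r(0)\le(1+\eps)\rho_r(\lambda)$. Since $\rho_r(\lambda)\le1/\lambda$, it follows that $\rho_r(0)\simeq\phi(r)$.

By Kac's formula, $\E^y\exp\big(\sU(r,\infty)/((1+\eps)^2\rho_r(0))\big)\le C$ for $y\in B_r$. Therefore
\[
\P^y\big(\sU(r,\infty)>(1+\eps)^3\rho_r(0)\log n\big)\le Cn^{-1-\eps}.
\]
The set $\mathcal R_n$ splits into a bounded number of classes on which $\rho_r(0)$ varies by a factor of at most $1+\eps$. As in the proof of Theorem \ref{t:exact}(i), the limit superior is at most $(1+\eps)^4$.

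For the lower bound, let $t=t_\kappa(r)$. If $\lambda'\le\lambda$, then $(L(r)+\lambda't)\rho_r(\lambda')\ge L(r)\rho_r(0)/(1+\eps)$. If $\lambda'>\lambda$, then \eqref{e:Psi} gives $\lambda't\rho_r(\lambda')\ge t\delta/(\delta+C_0)$, which exceeds $L(r)\rho_r(0)$ when $\kappa$ is large. For such $\kappa$ we have $N(r,t,L(r))\ge L(r)\rho_r(0)/(1+\eps)$, and Theorem \ref{t:exact}(i) completes the proof.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}[Discrete scale invariance]
Let $\star=\infty$ and $\phi(r)=r^\beta$. Suppose that Assumption H holds and that $\rho_{br}(\lambda)=b^\beta\rho_r(b^\beta\lambda)$ for some $b>1$. Then
\[
f(\kappa)=\sup_{1\le r\le b}F(r),\qquad F(r):=\inf_{\lambda>0}\Big(\frac1{\kappa r^\beta}+\lambda\Big)\rho_r(\lambda).
\]
Indeed, $F(r)=N(r,t_\kappa(r),L(r))/t_\kappa(r)$ and $F(br)=F(r)$, so \eqref{e:exact} gives the upper bound. If $u<F(r_0)$, then monotonicity of $\rho_r$ gives $u\le F(r)$, that is $\kappa I_r(u)\le1$, on a right neighborhood of $r_0$ and on all its dilates. So the integral in \eqref{e:test} diverges.

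For Brownian motion on $\R$ with generator $\frac12\frac{d^2}{dy^2}$, write $\lambda=\frac12k^2\tan^2k$ with $0<k<\pi/2$. Then $\cos ky$ is a positive eigenfunction of $Q_{1,\lambda}$, with eigenvalue $\rho_1(\lambda)=2k^{-2}\cos^2k$. Thus
\[
f(\kappa)=\min_{0<k\le\pi/2}\Big(\sin^2k+\frac{2\cos^2k}{\kappa k^2}\Big).
\]
So $f(\kappa)=1$ exactly when $\kappa\le8/\pi^2$, and $f(\kappa)\sim\sqrt{8/\kappa}$ as $\kappa\to\infty$. This special case also follows from \cite{DV1}.
\end{example}

\begin{example}[Random conductance models]
For the models in \cite[Section 6.2]{CKL}, the hypotheses of \cite[Theorem 2.6]{CKL} and an upper heat kernel bound are verified there for almost every environment. So Theorem \ref{t:exact} and Corollary \ref{c:order} apply to them. For instance, on a supercritical percolation cluster in $\Z^d$ we get $f(\kappa)\simeq\kappa^{-1}\log\kappa$ if $d=2$, and $f(\kappa)\simeq\kappa^{-1}$ if $d\ge3$.
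\end{example}

\begin{example}[Every exponent occurs]
Let $d\in(0,1)$, and let $M\subset\R^2$ be a self-similar Cantor set of dimension $d$ with its Hausdorff measure. By \cite[Theorem 1.1]{CK}, the symmetric jump process on $M$ with kernel $d(y,z)^{-d-1}$ is a Feller process whose heat kernel satisfies
\[
p(t,y,z)\simeq t^{-d}\wedge t\,d(y,z)^{-d-1},\qquad t\le1 .
\]
Stop the process at $\tau_{B(y,R)}$. For $z,w\in B(y,\eta R)$ and $\eta\le1/2$, the strong Markov property shows that the killed kernel at time $\eta R$ is at least $c(\eta R)^{-d}-C\eta R^{-d}$. For small $\eta$, this gives Assumption H at zero with $\phi(r)=r$. By Corollary \ref{c:order}, $f(\kappa)\simeq\kappa^{-d}$. So no bound better than a power holds in Theorem \ref{t:general}, and the exponent must depend on the process.
\end{example}

\begin{example}[Failure of \eqref{e:test} without Assumption H]\label{x:levy}
Let $a_k=2^{-k^2}$. Let $S^k$, $k\ge1$, be independent continuous time simple random walks on $\Z$, where $S^k$ jumps at rate $2^k$. Consider the symmetric L\'evy process $X=\sum_ka_kS^k$ on $\R$, with $x=0$ and $\star=0$.

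Write $X=Y^k+W^k$, where $W^k=\sum_{j>k}a_jS^j$ is started at $0$. The process $Y^k$ jumps at rate $q_k=2^{k+1}-2$, by multiples of $a_k$. Also $\operatorname{Var}W^k_1\le8^{-k}a_k^2$. For $k\ge4$ we have
\begin{equation}\label{e:small}
\P\Big(\sup_{s\le1}|W_s^k|\ge\frac{a_k}{20}\Big)\le400\cdot8^{-k},\qquad\P\Big(\sup_{s\le t}|W_s^k|<\frac{a_k}{10}\Big)\ge4^{-1-t}.
\end{equation}
The first bound is Kolmogorov's inequality. For the second, require that in each unit of time $W^k$ moves by less than $a_k/20$, with total increment directed towards $0$. By symmetry this has conditional probability at least $1/4$.

Take $\phi$ continuous and strictly increasing, with
\[
\phi(3a_k/4)=2^{-k},\qquad\phi(4a_{k+1}/5)=(1-1/k)2^{-k},\qquad k\ge4 .
\]
Let $a_{k+1}\le r\le a_k$. Then $\phi(r)\simeq2^{-k}$, jumps of size at least $r$ have rate at most $2^{k+2}$, and
\[
e^{-2^{k+2}t}4^{-1-t}\le\P^0(\tau_{B_r}>t)\le e^{-2^{k-1}t}.
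\]
So all the hypotheses of \cite[Theorem 2.4]{CKL} hold. We show that \eqref{e:test} is false for $\kappa=3/5$.

Let $r\ge3a_k/4$, and start the process at $a_k/2$. The process $Y^k$ leaves $\{\pm a_k/2\}$ at rate $\frac32 2^k-2$. By \eqref{e:small} and Lemma \ref{l:Psi}, $\Psi_r(\lambda)\le\lambda+\frac32 2^k$. Hence $\kappa I_r(1)\le1$ whenever $2^{-k}\le\phi(r)\le\frac{10}9 2^{-k}$. The integral in \eqref{e:test} thus diverges for $u=1$, and the right side of \eqref{e:test} equals $1$.

Now start the process at $0$, and let $t_k=\kappa2^{-k}\log k$. Each excursion of $Y^k$ from $0$ lasts at least one holding time. So the inverse of the time spent by $Y^k$ at $0$ is a subordinator whose Laplace exponent is at least $\lambda+q_k\lambda/(q_k+\lambda)$. Markov's inequality with $\lambda=19q_k$ gives, for large $k$,
\[
\P^0\Big(\int_0^{t_k}\1_{\{Y^k_s=0\}}ds>0.999\,t_k\Big)\le e^{-0.93q_kt_k}\le k^{-1.1}.
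\]
By this bound and \eqref{e:small}, a.s.\ for all large $k$ the process $X$ spends time at least $t_k/1000$ outside $B_{4a_k/5}$ before time $t_k$. For $4a_{k+1}/5<r\le4a_k/5$ we have $(1-o(1))t_k\le t_\kappa(r)\le3t_k$. Therefore the limit superior in \eqref{e:f} is at most $1-1/3000$.
\end{example}

\section{Appendix}

The following lemma plays the role of \cite[Lemma 7.2]{CKL}. It covers both limits and includes the zero-one law that we need.

\begin{lem}\label{l:BC}
Suppose that Assumption E holds. Let $r_n\to\star$ satisfy $n\le|\log\phi(r_n)|\le n+1$. Let $t_n\le\phi(r_n)\exp(n^{o(1)})$ and $a_n\ge c\phi(r_n)$ for some $c>0$. Put
\[
p_n=\inf_{y\in B_{r_n/2}}\P^y\big(\sU(r_n,t_n)\ge a_n\big).
\]
If $\sum_nn^{-\delta}p_n=\infty$ for some $\delta>0$, then $\limsup_n\sU(r_n,t_n)/a_n\ge1$ a.s.
\end{lem}

\begin{proof}
We may assume that $\delta<1$. Cut the integers into consecutive blocks, the block starting at $m$ having length $\lceil m^\delta\rceil$. In each block keep one index at which $p_n$ is largest. Then keep either the even or the odd blocks. This produces a set $\mathcal N$ with $\sum_{n\in\mathcal N}p_n=\infty$ and with $n-m\ge m^\delta$ for all $m<n$ in $\mathcal N$.

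Let $s_n=\phi(r_n)/n$. For large $n$, every $s\in[s_n,s_n+t_n]$ satisfies $\big||\log s|-n\big|\le n^{\delta/2}$. So after discarding finitely many indices, the intervals $[s_n,s_n+t_n]$, $n\in\mathcal N$, are disjoint.

Fix the starting point $z$, with $z=x$ if $\star=0$, and define
\[
A_n=\{\sU(r_n,s_n+t_n)-\sU(r_n,s_n)\ge a_n\},\qquad G_n=\{\tau_{B_{r_n/2}}>s_n\}.
\]
Then $\P^z(A_n\mid\sF_{s_n})\ge p_n\1_{G_n}$. By \eqref{E1} and \eqref{E3}, $\P^z(G_n)\ge c_1:=e^{-C_0}$ for large $n$.

Let $\mathcal N'\subset\mathcal N$ be a finite set of large indices, and put $P=\sum_{\mathcal N'}p_n$ and $\Sigma=\sum_{\mathcal N'}p_n\1_{G_n}$. Condition successively, beginning with the latest time interval, and use $(1-p)e^p\le1$. This gives
\[
\E^z\Big[e^\Sigma\prod_{n\in\mathcal N'}\1_{A_n^c}\Big]\le1 .
\]
Since $\Sigma\le P$ and $\E^z[\Sigma]\ge c_1P$, we have $\P^z(\Sigma\ge c_1P/2)\ge c_1/2$. Hence $\P^z(\bigcup_{\mathcal N'}A_n)\ge c_1/2-e^{-c_1P/2}$. As $P$ can be made arbitrarily large, infinitely many $A_n$ occur with probability at least $c_1/2$.

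On $A_n$ we have $\sU(r_n,t_n)\ge a_n-s_n$, and $s_n/a_n\to0$. So the event $\Gamma=\{\limsup_n\sU(r_n,t_n)/a_n\ge1\}$ satisfies $\P^z(\Gamma)\ge c_1/2$.

If $\star=0$, then $t_n\to0$, and Blumenthal's zero-one law gives $\P^x(\Gamma)=1$. If $\star=\infty$, then a time shift by $s$ changes $\sU(r_n,t_n)$ by at most $s$, while $a_n\to\infty$. Therefore $\P^z(\Gamma\mid\sF_s)=\P^{X_s}(\Gamma)\ge c_1/2$ on $\{s<\zeta\}$. Letting $s\to\infty$, the martingale convergence theorem shows that $\Gamma$ holds $\P^z$-a.s.\ on $\{\zeta=\infty\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CK} Z.-Q. Chen and T. Kumagai, Heat kernel estimates for stable-like processes on $d$-sets, \emph{Stochastic Process. Appl.} 108 (2003), 27--62.

\bibitem{CKL} S. Cho, P. Kim and J. Lee, Laws of the iterated logarithm for occupation times of Markov processes, arXiv:2211.06674.

\bibitem{CT} Z. Ciesielski and S. J. Taylor, First passage times and sojourn times for Brownian motion in space and the exact Hausdorff measure of the sample path, \emph{Trans. Amer. Math. Soc.} 103 (1962), 434--450.

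\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, Thick points for transient symmetric stable processes, \emph{Electron. J. Probab.} 4 (1999), no. 10.

\bibitem{DV1} M. D. Donsker and S. R. S. Varadhan, On laws of the iterated logarithm for local times, \emph{Comm. Pure Appl. Math.} 30 (1977), 707--753.

\bibitem{DV2} M. D. Donsker and S. R. S. Varadhan, A law of the iterated logarithm for total occupation times of transient Brownian motion, \emph{Comm. Pure Appl. Math.} 33 (1980), 365--393.

\bibitem{FP} B. E. Fristedt and W. E. Pruitt, Lower functions for increasing random walks and subordinators, \emph{Z. Wahrsch. Verw. Gebiete} 18 (1971), 167--182.

\bibitem{FST} M. Fukushima, T. Shima and M. Takeda, Large deviations and related LIL's for Brownian motions on nested fractals, \emph{Osaka J. Math.} 36 (1999), 497--537.

\bibitem{Ja} N. C. Jain, A Donsker--Varadhan type of invariance principle, \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982), 117--138.

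\bibitem{JP} N. C. Jain and W. E. Pruitt, Lower tail probability estimates for subordinators and nondecreasing random walks, \emph{Ann. Probab.} 15 (1987), 75--101.

\bibitem{NN} P. Ney and E. Nummelin, Markov additive processes II. Large deviations, \emph{Ann. Probab.} 15 (1987), 593--609.

\bibitem{Ra} D. Ray, Sojourn times and the exact Hausdorff measure of the sample path for planar Brownian motion, \emph{Trans. Amer. Math. Soc.} 106 (1963), 436--444.

\end{thebibliography}
\end{document}
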